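\documentclass[notitlepage,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Response solutions in forced networks of Duffing oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Undamped networks of linearly coupled Duffing oscillators with hard springs are
shown to have infinitely many quasi-periodic solutions with the same
frequencies as the forcing. The result holds for any number of oscillators, any
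symmetric coupling, and any analytic forcing with Diophantine frequencies. The
forcing need not be small, and no parameters are excluded. For one oscillator
under a forcing of small size $\varepsilon$, such solutions are found for every
natural frequency, with amplitude $\mathcal{O}(|\varepsilon|^{1/3})$. This
exponent is optimal.
\end{abstract}

A Duffing oscillator is a mass attached to a spring whose stiffness varies with
its elongation. Suppose that several of them are joined by linear springs and
shaken by a force with incommensurable frequencies. A motion that contains only
the frequencies of the force and their integer combinations is called a
response solution. The question of its existence is known as Stoker's problem
\cite{St50}. It is hardest without damping, because the combination frequencies
come arbitrarily close to every natural frequency of the system.

The displacements $x_{j}(t)\in\R$ of $n$ oscillators satisfy
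\begin{equation}
\ddot{x}_{j}+g_{j}(x_{j})+\sum_{i=1}^{n}A_{ji}x_{i}=f_{j}(\omega t),\qquad
j=1,\dots,n. \label{Net}
\end{equation}
Here $A$ is a real symmetric matrix, and $f$ is real analytic on
$\T^{d}=\R^{d}/2\pi\Z^{d}$. The restoring forces are real polynomials
\begin{equation}
g_{j}(x)=b_{j}x^{2m+1}+\text{terms of lower degree},\qquad b_{j}>0,\quad m\geq1.
\label{g}
\end{equation}
The classical Duffing spring has $m=1$. Throughout the paper $\omega\in\R^{d}$
is Diophantine: with $|k|=|k_{1}|+\dots+|k_{d}|$,
\begin{equation}
|k\cdot\omega|\geq\gamma|k|^{-\tau}\qquad\text{for }k\in\Z^{d}\setminus\{0\}.
\label{Dio}
\end{equation}

For periodic forcing, $d=1$, superlinear equations have infinitely many
periodic solutions whatever the size of the force. See Morris \cite{Mor65} for
one oscillator and Bahri--Berestycki \cite{BaBe84} for systems. The compactness
behind these results is lost when $d\geq2$.

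The first answer to Stoker's problem without damping is due to Moser
\cite{Mo65}. It concerns one reversible oscillator with small forcing, and it
imposes a Diophantine condition that involves the natural frequency. Later
work treats small damping \cite{Fr67,BrBr87}, two Liouvillean frequencies
\cite{WYZ17}, and resonances under non-degeneracy assumptions \cite{BHJVW03}.
These results are perturbative and exclude a set of parameters. Forcing of
arbitrary size has been treated with strong damping \cite{GMV17,WaLl19}, and by
variational methods when the cubic term has the opposite sign \cite{BeCh92}.
For one hard spring, Levi--Zehnder \cite{LeZe95} obtain invariant tori of large
amplitude, but the motions on them carry an additional frequency.

The closest result is that of Corsi--Gentile \cite{CoGe15}, which builds on the
theorem of Cheng \cite{Ch96} for resonances of multiplicity one. For one
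anisochronous oscillator, they prove that a fixed periodic orbit in resonance
with $\omega$ leaves a quasi-periodic solution under every sufficiently small
Hamiltonian perturbation. Related results are in \cite{PlKu15}. For resonances
of higher multiplicity, under additional assumptions on the unperturbed system
or on the symmetry of the perturbation, see \cite{CoGe17,Tr21}. All these
theorems require a small perturbation. We obtain for (\ref{Net}) the same
conclusion as in the periodic case.

\medskip
\emph{Theorem \ref{Thm1}.} For every $n$, every symmetric $A$, all polynomials
(\ref{g}), every analytic $f$ and every Diophantine $\omega$, the network
(\ref{Net}) has infinitely many analytic response solutions. Their amplitudes
are unbounded.
\medskip

The second theorem concerns the original setting of one oscillator with small
forcing,
\begin{equation}
\ddot{x}+g(x)=\varepsilon F(\omega t,x),\qquad
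g(x)=\lambda^{2}x+\alpha_{2}x^{2}+\alpha_{3}x^{3}+\cdots,\quad\lambda>0.
\label{One}
\end{equation}
The functions $g$ and $F$ are real analytic near $0$ and $\T^{d}\times\{0\}$,
respectively.

\medskip
\emph{Theorem \ref{Thm2}.} Let $d\geq2$ and
$9\lambda^{2}\alpha_{3}\neq10\alpha_{2}^{2}$. For every small
$\varepsilon\neq0$, equation (\ref{One}) has infinitely many response solutions
with $|x(t)|\leq C|\varepsilon|^{1/3}$. No relation between $\lambda$ and
$\omega$ is assumed.
\medskip

Applying \cite{CoGe15} to a sequence of resonant orbits gives response
solutions of (\ref{One}) that tend to zero with $\varepsilon$, but without a
rate. The new point in Theorem \ref{Thm2} is the rate, which cannot be improved
(Remark \ref{Sharp}).

To prove Theorem \ref{Thm1}, we let every oscillator vibrate at a large
frequency of the form $k\cdot\omega$. This is a resonance of multiplicity $n$,
and nothing is known about how the forcing acts on the $n$ phases. We therefore
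let the coupling fix $n-1$ of them. The frequencies are made to grow
geometrically along a depth-first spanning tree of the network, and this
produces a non-degenerate hyperbolic configuration of the relative phases for
every $A$. The last phase is determined by maximizing an action. The idea of
following a maximum of the action through a KAM iteration is Cheng's
\cite{Ch96}. We need a version with hyperbolic directions and with a threshold
that is polynomial in the width of analyticity, and we prove it in full. The
linearized equation is reduced by means of a tangent vector, as in the
parameterization method \cite{LGJV05,FLS09}.

The results do not cover Liouvillean frequencies or nonlinear couplings. They
also leave open the existence of \emph{small} response solutions for all
parameters when $n\geq2$.

Section 1 contains the persistence result and the choice of the frequencies.
Theorem \ref{Thm1} is proven in Section 2.1, and Theorem \ref{Thm2} in Section
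2.2. Section 3 discusses the form of the solutions, and Section 4 gives
examples. Two auxiliary propositions are proven in the appendix.

\section{Setting of the problem}

\begin{definition}
A response solution is a solution of the form $x(t)=u(\omega t)$, where $u$ is
real analytic on $\T^{d}$.
\end{definition}

Let $\T_{\sigma}^{d}$ be the complex strip $\max_{j}|\mathrm{Im}\,\theta_{j}|<\sigma$.
Let $\A_{\sigma}$ be the space of bounded holomorphic functions on it, scalar
or vector valued, with the supremum norm $\|\cdot\|_{\sigma}$. A function on a
complex domain is called real analytic if it is holomorphic and takes real
values at real points. The dot product is bilinear, $\av{\cdot}$ is the average
over $\T^{d}$, and
\[
D=\omega\cdot\partial_{\theta}.
\]

We use two elementary facts. First, if $\av{\varrho}=0$, then (\ref{Dio}) and
the decay of the Fourier coefficients give a primitive $D^{-1}\varrho$ of zero
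average with
\begin{equation}
\|D^{-1}\varrho\|_{\sigma-t}\leq Ct^{-\tau_{1}}\|\varrho\|_{\sigma},\qquad
\tau_{1}=\tau+d,\quad0<t<\sigma\leq1. \label{Coh}
\end{equation}
Second, let $B$ be a real matrix without eigenvalues on the imaginary axis, and
let $\mathcal{B}(t)$ be the exponentially decaying Green function of $d/dt-B$.
Then
\begin{equation}
(D-B)^{-1}\varrho\,(\theta)=\int_{\R}\mathcal{B}(t)\varrho(\theta-\omega t)\,dt
\label{Green}
\end{equation}
defines a bounded operator on $\A_{\sigma}$, with a bound independent of
$\sigma$ and $\omega$. If $B$ is a real number, the bound is $1/|B|$.

\subsection{Invariant tori and their action}

We work in canonical variables $(\varphi,I,z)$, where $\varphi$ is an angle,
$I$ is its conjugate action and $z\in\R^{2n-2}$. For $n=1$ the variable $z$ is
absent. The standard symplectic matrix in any dimension is denoted by $\J$, so
that $\J(\varphi,I,z)=(I,-\varphi,\J z)$. Set
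\[
e=(1,0,0),\qquad
\U_{\rho}=\{|\mathrm{Im}\,\varphi|<\rho,\ |I|<\rho,\ |z|<\rho\}.
\]

Let $H(\theta,\varphi,I,z)$ be a Hamiltonian, and let
$K:\T^{d}\rightarrow\R^{2n}$. The curve $K(\omega t)$ solves Hamilton's
equations with $\theta=\omega t$ if
\begin{equation}
E(K):=\J DK+\nabla H(\theta,K)=0. \label{E}
\end{equation}
The map $E$ is the $L^{2}$-gradient of the action
$\av{\tfrac{1}{2}\J DK\cdot K+H(\theta,K)}$. Its linearization is
\[
Lv=\J Dv+\nabla^{2}H(\theta,K)v.
\]

We will deal with families $K(\theta,s)$ such that $K-se$ is $2\pi$-periodic in
$s$ and $\av{K_{\varphi}}=s$. Let $U(s)$ be the action of $K(\cdot,s)$. It is
$2\pi$-periodic because $\av{DK}=0$. Define
\[
w=\partial_{s}K,\qquad R=E(K)-U'(s)e.
\]
Since $\av{w_{\varphi}}=1$, we have
\begin{equation}
U'=\av{w\cdot E(K)},\qquad\av{w\cdot R}=0,\qquad Lw=U''e+\partial_{s}R.
\label{Id}
\end{equation}

\subsection{The linearized equation}

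Fix $\beta>0$ and a real symmetric matrix $S$ such that $\J S$ has no
eigenvalues on the imaginary axis. The model for the Hessian is
\[
Q=\mathrm{diag}(0,\beta,S).
\]

Given $w$ close to $e$, every $v$ decomposes as
\[
v=\xi w+u,\qquad\xi=v_{\varphi}/w_{\varphi},\qquad u=(0,u_{I},u_{z}).
\]
Put $p=w\cdot\J u$, and let $\Pi$ be the projection on the components $(I,z)$.
We define an operator $M$ by
\begin{equation}
w\cdot Mv=Dp,\qquad\Pi Mv=(D\xi)\,\Pi\J w+\Pi Lu. \label{M}
\end{equation}
Direct calculation gives $L(\xi w)=\xi Lw+(D\xi)\J w$ and
$w\cdot Lu=Dp+u\cdot Lw$. Comparing the projections $\Pi$ and the products with
$w$, we obtain
\begin{equation}
Lv=Mv+\xi\,Lw+\frac{u\cdot Lw}{w_{\varphi}}\,e. \label{LM}
\end{equation}

\begin{proposition}
\label{Lin}There are $c_{2},C>0$, depending only on $d,\gamma,\tau,\beta,S$,
with the following property. Let $0<\sigma\leq1$,
$\|w-e\|_{\sigma}\leq c_{2}$, $\|\nabla^{2}H(\cdot,K)-Q\|_{\sigma}\leq c_{2}$
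and $\varrho\in\A_{\sigma}$.

(i) If $\av{w\cdot\varrho}=0$, then $Mv=\varrho$ has a solution with
$\av{v_{\varphi}}=0$ and
\[
\|v\|_{\sigma-t}\leq Ct^{-2\tau_{1}}\|\varrho\|_{\sigma}\qquad\text{for }0<t<\sigma.
\]

(ii) If $0<\kappa\leq1$, then $Mv-\kappa\xi e=\varrho$ has a solution with
$\|v\|_{\sigma}\leq C\kappa^{-1}\|\varrho\|_{\sigma}$.

These solutions are linear in $\varrho$, real for real data, and holomorphic in
any parameter on which the data depend holomorphically.
\end{proposition}

\begin{proof}
Regard $p\in\A_{\sigma}$ as given, and consider the system for
$(u_{I},\xi_{1},u_{z})$,
\begin{equation}
w_{\varphi}u_{I}+w_{z}\cdot\J u_{z}=p,\qquad\xi_{1}\,\Pi\J w+\Pi Lu=\Pi\varrho.
\label{Aux}
\end{equation}
When $w=e$ and $\nabla^{2}H=Q$, it reads
\[
u_{I}=p,\qquad-\xi_{1}+\beta u_{I}=\varrho_{I},\qquad(\J D+S)u_{z}=\varrho_{z}.
\]
This system has a bounded inverse on $\A_{\sigma}$ by (\ref{Green}), since
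$\J D+S=\J(D-\J S)$. The general system differs from it by multiplication
operators of norm $\mathcal{O}(c_{2})$. Thus a Neumann series solves
(\ref{Aux}) with the bound $C(\|p\|_{\sigma}+\|\varrho\|_{\sigma})$. For small
$c_{2}$,
\[
\xi_{1}=\mathcal{T}p+\mathcal{G}\varrho,\qquad\|\mathcal{T}-\beta\|\leq\beta/4,
\qquad\|\mathcal{G}\|\leq C.
\]
By (\ref{M}), the equation $Mv-\kappa\xi e=\varrho$ is reduced to
\begin{equation}
Dp=\kappa w_{\varphi}\xi+w\cdot\varrho,\qquad D\xi=\mathcal{T}p+\mathcal{G}\varrho.
\label{Red}
\end{equation}

(i) Here $\kappa=0$. Take $p=D^{-1}(w\cdot\varrho)+p_{0}$. Since
$|\av{\mathcal{T}1}|\geq3\beta/4$, the constant $p_{0}$ can be chosen so that
$\av{\mathcal{T}p+\mathcal{G}\varrho}=0$. Then take
$\xi=D^{-1}(\mathcal{T}p+\mathcal{G}\varrho)+\xi_{0}$, with the constant
$\xi_{0}$ determined by $\av{w_{\varphi}\xi}=0$. The bounds for (\ref{Aux})
hold on every smaller strip, so two uses of (\ref{Coh}) give the estimate.

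(ii) Put $\ell=\sqrt{\kappa\beta}$ and $\xi=\sqrt{\beta/\kappa}\,\tilde{\xi}$.
Then (\ref{Red}) becomes
\[
Dp-\ell w_{\varphi}\tilde{\xi}=w\cdot\varrho,\qquad
D\tilde{\xi}-\ell\beta^{-1}\mathcal{T}p=\sqrt{\kappa/\beta}\,\mathcal{G}\varrho.
\]
If $w_{\varphi}$ and $\beta^{-1}\mathcal{T}$ are replaced by $1$, the system is
diagonal in $p\pm\tilde{\xi}$, and its inverse has norm at most $2/\ell$ by
(\ref{Green}). The replacement changes the operator by at most $\ell/4$. Hence
$\|p\|_{\sigma}+\|\tilde{\xi}\|_{\sigma}\leq C\|\varrho\|_{\sigma}/\ell$, which
gives the estimate.
\end{proof}

\subsection{Persistence with one free phase}

The next proposition makes no assumption on how $H$ depends on $\varphi$,
beyond the stated bounds.

\begin{proposition}
\label{Per}Given $d,\gamma,\tau,\beta,S$ and $\rho,M_{0}>0$, there are
$c_{0},c_{1}>0$ such that the following holds with $a=80\tau_{1}$. Let
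$0<\sigma\leq1$, and let $H$ be real analytic on $\T_{\sigma}^{d}\times\U_{2\rho}$
with $|H|\leq M_{0}$. Let $K(\theta,s)$ be real analytic on
$\T_{\sigma}^{d}\times\{|\mathrm{Im}\,s|<\rho\}$, with $K-se$ of period $2\pi$
in $s$. Assume that on this domain
\[
|K-se|\leq c_{0},\qquad|\nabla^{2}H(\theta,K)-Q|\leq c_{0},\qquad
|E(K)|\leq\delta,
\]
where $0<\delta\leq c_{1}\sigma^{a}$. Then there are $s_{\ast}\in\R$ and a real
analytic $K_{\ast}$ on $\T_{\sigma/2}^{d}$ such that
\[
E(K_{\ast})=0,\qquad\|K_{\ast}-K(\cdot,s_{\ast})\|_{\sigma/2}\leq\delta^{1/10}.
\]
The constants depend on $\omega$ only through $\gamma$ and $\tau$.
\end{proposition}

\begin{proof}
Constants $C$ depend only on the listed data. The function
$s\mapsto\av{K_{\varphi}}$ is $c_{0}$-close to the identity, so we may use it
as the parameter on the strip $|\mathrm{Im}\,s|<\rho/2$. Call the new family
$K_{0}$. By (\ref{Id}) and Cauchy's estimates, on $|\mathrm{Im}\,s|<\rho/8$ we
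have $|\partial_{s}K_{0}-e|\leq Cc_{0}$. There $R_{0}$ and the first three
derivatives of $U_{0}$ are bounded by $h_{0}^{4}$, where
$h_{0}=(C\delta)^{1/4}$. Set
\[
h_{i}=h_{0}^{(6/5)^{i}}\quad(i\geq-1),\qquad\sigma_{i}=\sigma(1+2^{-i})/2.
\]
Since $h_{0}\leq(Cc_{1})^{1/4}\sigma^{20\tau_{1}}$, for small $c_{1}$ the
constant of Proposition \ref{Lin} satisfies
\begin{equation}
C(\sigma_{i}-\sigma_{i+1})^{-2\tau_{1}}\leq h_{i}^{-1/10}\qquad\text{for all }i\geq0.
\label{Loss}
\end{equation}

For $\Lambda\subset\T$, let $\Lambda(r)$ be its complex $r$-neighborhood. We
construct nonempty compact sets $\T=\Lambda_{0}\supset\Lambda_{1}\supset\cdots$
and real analytic families $K_{i}$ on
$\T_{\sigma_{i}}^{d}\times\Lambda_{i}(h_{i-1})$, with $\av{K_{i,\varphi}}=s$,
such that:

\begin{enumerate}
\item[(a)] $|R_{i}|\leq h_{i}^{4}$.

\item[(b)] The functions $K_{i}-K_{0}$ and $\partial_{s}(K_{i}-K_{0})$, and the
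first three derivatives of $U_{i}-U_{0}$, are bounded by
$\sum_{0\leq j<i}h_{j}^{1/2}$.

\item[(c)] $|U_{i}'|\leq h_{i-1}^{19/10}$ on $\Lambda_{i}$, and
$U_{i}\leq\max_{\Lambda_{i}}U_{i}-h_{i-1}^{3}/2$ on the boundary of
$\Lambda_{i}$ in $\T$.
\end{enumerate}

These conditions hold for $i=0$. Assume them for $i$, and write $h=h_{i}$ and
$r=h_{i-1}=h^{5/6}$. By (b), Proposition \ref{Lin} applies to $K_{i}$, and the
first three derivatives of $U_{i}$ are bounded by $1$. On $\Lambda_{i}(r/2)$ we
have $|\partial_{s}R_{i}|\leq2h^{4}/r\leq h^{3}$. There (\ref{Id}), (\ref{LM})
and $u\cdot e=0$ give
\begin{equation}
Lv=Mv+\xi U_{i}''e+\mathcal{O}(h^{3}|v|). \label{App}
\end{equation}

Define
\[
\Lambda_{i+1}=\{s\in\Lambda_{i}:U_{i}(s)\geq\max\nolimits_{\Lambda_{i}}U_{i}-h^{3}\}.
\]
By (c), the distance from $\Lambda_{i+1}$ to the boundary of $\Lambda_{i}$ is
at least $(r^{3}/2-h^{3})r^{-19/10}>h$. Therefore
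$U_{i}(s\pm h)\leq U_{i}(s)+h^{3}$ for $s\in\Lambda_{i+1}$, and Taylor's
formula gives
\begin{equation}
|U_{i}'(s)|+\tfrac{1}{2}hU_{i}''(s)\leq2h^{2}\qquad\text{on }\Lambda_{i+1}.
\label{Tay}
\end{equation}
We distinguish two cases, in terms of a large constant $C_{\ast}$ that is fixed
before $c_{1}$.

\emph{The hyperbolic case.} Suppose that $\kappa:=-U_{i}''(s)\geq C_{\ast}h$ at
some $s\in\Lambda_{i+1}$, and fix this $s$. By (\ref{Tay}) and (a),
$\|E(K_{i})\|\leq C\kappa h$. Let $v=\mathcal{N}\varrho$ be the solution in
Proposition \ref{Lin}(ii), and write
\[
E(K_{i}+\mathcal{N}\varrho)=E(K_{i})+\varrho+\mathcal{E}(\varrho),\qquad
\mathcal{E}(0)=0.
\]
The term $\mathcal{E}$ consists of the error in (\ref{App}) and the quadratic
remainder of $\nabla H$. On the ball $\|\varrho\|\leq2\|E(K_{i})\|$ of
$\A_{\sigma_{i}}$, its Lipschitz constant is at most
\[
C\left(h^{3}/\kappa+\|E(K_{i})\|/\kappa^{2}\right)\leq C/C_{\ast}\leq1/2.
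\]
The contraction principle gives a real analytic zero of $E$ within distance $Ch$
of $K_{i}(\cdot,s)$, and the construction stops.

\emph{The flat case.} Otherwise, (\ref{Tay}) gives $|U_{i}''|\leq Ch$ and
$|U_{i}'|\leq Ch^{2}$ on $\Lambda_{i+1}$. Hence $|U_{i}''|\leq Ch$ on
$\Lambda_{i+1}(h)$. By (\ref{Id}), Proposition \ref{Lin}(i) and (\ref{Loss}),
there is $v$ on $\T_{\sigma_{i+1}}^{d}\times\Lambda_{i}(r)$ with
\[
Mv=-R_{i},\qquad\av{v_{\varphi}}=0,\qquad|v|\leq h^{39/10}.
\]
Set $K_{i+1}=K_{i}+v$. On $\Lambda_{i+1}(h)$, equation (\ref{App}) gives
\[
E(K_{i+1})=U_{i}'e+\tilde{R},\qquad
|\tilde{R}|\leq C(h+h^{3}+|v|)|v|\leq Ch^{49/10}.
\]
By (\ref{Id}), $R_{i+1}=\tilde{R}-\av{\partial_{s}K_{i+1}\cdot\tilde{R}}e$.
This proves (a), because $h_{i+1}^{4}=h^{48/10}$.

On $\Lambda_{i}(r/2)$, equation (\ref{App}) shows that $E(K_{i}+tv)$ is bounded
by $C$ for $0\leq t\leq1$. Thus
\[
|U_{i+1}-U_{i}|=\Big|\int_{0}^{1}\av{E(K_{i}+tv)\cdot v}\,dt\Big|\leq Ch^{39/10}.
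\]
On $\Lambda_{i+1}(h)\subset\Lambda_{i}(r/4)$, the derivatives of order
$j\leq3$ in $s$ of $v$ and of $U_{i+1}-U_{i}$ are at most $Ch^{39/10}r^{-j}$.
This proves (b), and it gives $|U_{i+1}'|\leq Ch^{2}\leq h^{19/10}$ on
$\Lambda_{i+1}$. Since $\Lambda_{i+1}$ lies in the interior of $\Lambda_{i}$,
we have $U_{i}=\max_{\Lambda_{i+1}}U_{i}-h^{3}$ on its boundary. This proves
(c).

If the flat case occurs at every step, take $s\in\bigcap_{i}\Lambda_{i}$. The
functions $K_{i}(\cdot,s)$ converge on $\T_{\sigma/2}^{d}$, and
$E(K_{i})=U_{i}'(s)e+R_{i}\rightarrow0$. So the limit is a zero of $E$. In both
cases, the zero lies within $Ch_{0}^{1/2}\leq\delta^{1/10}$ of
$K_{0}(\cdot,s)$.
\end{proof}

\subsection{Locking of the phases}

Let $X$ be the even solution of $X''+X^{2m+1}=0$ with $X(0)>0$ and minimal
period $2\pi$. For any $q_{j}>0$, the equation $\ddot{y}+b_{j}y^{2m+1}=0$ has
the solution
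\begin{equation}
y=a_{j}X(q_{j}t),\qquad a_{j}=(q_{j}^{2}/b_{j})^{1/(2m)}. \label{aj}
\end{equation}

The graph of the network joins $i\neq j$ when $A_{ij}\neq0$. Assume that it is
connected, and take a depth-first spanning tree with root $1$. Its defining
property is that every edge of the graph joins a vertex to one of its ancestors
in the tree \cite{Ta72}. Let $\hat{\jmath}$ be the parent of $j\neq1$. Given a
positive integer $q$, set
\begin{equation}
q_{1}=1,\qquad q_{j}=q\,q_{\hat{\jmath}},\qquad
\chi_{j}=\psi_{j}-q\,\psi_{\hat{\jmath}}\quad(j\neq1). \label{chi}
\end{equation}
Then $(\psi_{1},\chi)$ are angular coordinates on $\T^{n}$, and $\chi$ is
constant along the flow $\psi_{j}\mapsto\psi_{j}+q_{j}t$. The interaction
energy of the motions (\ref{aj}) is
\[
G(\psi)=\frac{1}{2}\sum_{i,j}A_{ij}a_{i}a_{j}X(\psi_{i})X(\psi_{j}).
\]
Let $\bar{G}(\chi)$ be its average along this flow. It is classical that such
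an average governs the relative phases of weakly coupled oscillators; see
\cite{AMS01}. The choice (\ref{chi}) makes it non-degenerate for every $A$.

\begin{proposition}
\label{Lock}There are an odd integer $q$ and a point
$\chi^{\ast}\in\{0,\pi\}^{n-1}$ such that $\nabla\bar{G}(\chi^{\ast})=0$ and
$\nabla^{2}\bar{G}(\chi^{\ast})$ is negative definite.
\end{proposition}

We also need the usual averaging over one fast angle $\vartheta$.

\begin{proposition}
\label{Ave}Let $W(\theta,\vartheta,I,z)$ be real analytic on
$\T_{\sigma_{0}}^{d}\times\U_{4\rho}$ and bounded uniformly in $\nu$, and let
$N\geq1$ be an integer. For large $\nu$ there is a real analytic canonical
change of variables on $\T_{\sigma_{0}/2}^{d}\times\U_{3\rho}$, depending on
$\theta$ and $\mathcal{O}(\nu^{-1})$-close to the identity, that takes
$\nu I+W$ to
\[
\nu I+\bar{W}(\theta,I,z)+P(\theta,\vartheta,I,z).
\]
Here $P=\mathcal{O}(\nu^{-N})$, and $\bar{W}$ differs by
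$\mathcal{O}(\nu^{-1})$ from the average of $W$ in $\vartheta$.
\end{proposition}

Both propositions are proven in the appendix.

\section{Main results: Existence theorems}

\subsection{Networks with arbitrary forcing}

\begin{theorem}
\label{Thm1}Let $A$ be symmetric, let $f$ be real analytic, and assume
(\ref{g}) and (\ref{Dio}). There are positive integers $q_{j}$ and constants
$\nu_{0},C$ with the following property. For every $k\in\Z^{d}$ such that
\[
\nu:=k\cdot\omega\geq\nu_{0},\qquad|k|\leq\nu^{2},
\]
the network (\ref{Net}) has a response solution that satisfies, for some phases
$\phi_{j}$,
\begin{equation}
\big|x_{j}(t)-a_{j}\nu^{1/m}X(q_{j}\nu t+\phi_{j})\big|\leq C\qquad
\text{for all }t\in\R. \label{Est}
\end{equation}
In particular, there are response solutions of arbitrarily large amplitude.
\end{theorem}

\begin{proof}
The last assertion follows by taking for $k$ the large multiples of one of the
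vectors $\pm(1,0,\dots,0)$. The connected components of the graph do not
interact, so we assume that the graph is connected. Fix $q$, $q_{j}$ and
$\chi^{\ast}$ by Proposition \ref{Lock}. All the estimates below are uniform in
$k$.

\emph{Scaling.} Put $\mu=\nu^{-1/m}$, $x=y/\mu$ and $\dot{x}=\nu\eta/\mu$. The
equations for $(y,\eta)$ have the Hamiltonian
\[
\nu\sum_{j}\Big(\frac{1}{2}\eta_{j}^{2}+V_{j}(y_{j};\mu)\Big)
+\frac{1}{\nu}\Big(\frac{1}{2}y\cdot Ay-\mu f(\theta)\cdot y\Big),
\]
where $\partial_{y}V_{j}=\mu^{2m+1}g_{j}(y/\mu)$. This is a polynomial in
$(y,\mu)$, equal to $b_{j}y^{2m+1}$ at $\mu=0$.

For $\mu=0$, the frequency of the oscillator $\eta_{j}^{2}/2+V_{j}$ is
proportional to a positive power of its action. Hence, for small $\mu$, there
is an orbit of frequency exactly $q_{j}$ close to (\ref{aj}). Near it take
action-angle variables $(\psi_{j},\mathcal{I}_{j})$, analytic also in $\mu$,
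with $\mathcal{I}_{j}=0$ on this orbit. Up to a constant, the energy of the
oscillator is
\[
q_{j}\mathcal{I}_{j}+\tfrac{1}{2}(\beta_{j}+\mathcal{O}(\mu))\mathcal{I}_{j}^{2}
+\mathcal{O}(\mathcal{I}_{j}^{3}),\qquad\beta_{j}>0,
\]
and $y_{j}=a_{j}X(\psi_{j})+\mathcal{O}(\mu+|\mathcal{I}_{j}|)$. Set
$\mathcal{I}_{j}=J_{j}/\nu$, which multiplies the Hamiltonian by $\nu$. Since
$\nu^{-1}\leq\mu$, we obtain
\begin{equation}
\nu\sum_{j}q_{j}J_{j}+\frac{1}{2}\sum_{j}\beta_{j}J_{j}^{2}+G(\psi)+\mathcal{O}(\mu)
\label{H1}
\end{equation}
on a complex domain independent of $\nu$. The forcing is contained in the last
term.

\emph{Separation of the free phase.} Let $(I,Y)$ be the momenta conjugate to
$(\psi_{1},\chi)$, so that $I=\sum_{j}q_{j}J_{j}$. Completing the square,
\[
\sum_{j}\beta_{j}J_{j}^{2}=\beta I^{2}+(Y-IY_{0})\cdot\Gamma(Y-IY_{0}),
\]
where $\beta>0$, $\Gamma$ is positive definite and $Y_{0}\in\R^{n-1}$. Near
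$\chi=\chi^{\ast}$ we use the canonical variables
\[
\vartheta=\psi_{1}+Y_{0}\cdot(\chi-\chi^{\ast}),\qquad I,\qquad
z=(\chi-\chi^{\ast},\,Y-IY_{0}).
\]
Then (\ref{H1}) has the form $\nu I+W$ on some
$\T_{\sigma_{0}}^{d}\times\U_{4\rho}$. Apply Proposition \ref{Ave} with an
integer $N>2a+10$. Up to a constant,
\[
\bar{W}=\tfrac{1}{2}\beta I^{2}+\tfrac{1}{2}z\cdot Sz+\mathcal{O}(|z|^{3})
+\mathcal{O}(\mu),\qquad S=\mathrm{diag}(\nabla^{2}\bar{G}(\chi^{\ast}),\Gamma).
\]
The squares of the eigenvalues of $\J S$ are the eigenvalues of
$-\Gamma\nabla^{2}\bar{G}(\chi^{\ast})$, which are positive. Thus $\beta$ and
$S$ are as in Section 1.2.

\emph{An approximate family.} Consider the equations
\[
\av{\partial_{I}\bar{W}(\cdot,I_{0},z_{0})}=0,\qquad
\J Dz_{0}+\partial_{z}\bar{W}(\theta,I_{0},z_{0})=0
\]
for a constant $I_{0}$ and a function $z_{0}\in\A_{\sigma_{0}/2}$. Their linear
part $(\beta I_{0},(\J D+S)z_{0})$ has a bounded inverse by (\ref{Green}). On a
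ball of radius $\mathcal{O}(\mu)$, the other terms have size and Lipschitz
constant $\mathcal{O}(\mu)$. So there is a real solution of size
$\mathcal{O}(\mu)$. By (\ref{Coh}), the function
$\varphi_{0}=D^{-1}\partial_{I}\bar{W}(\cdot,I_{0},z_{0})$ is
$\mathcal{O}(\mu)$ on $\T_{\sigma_{0}/4}^{d}$. The family
\[
K(\theta,s)=(s+\varphi_{0}(\theta),\,I_{0},\,z_{0}(\theta))
\]
solves (\ref{E}) exactly for the Hamiltonian $\bar{W}$.

\emph{Resonance with the forcing.} Put $\vartheta=k\cdot\theta+\varphi$. Since
$k\cdot\omega=\nu$, the Hamiltonian becomes
\[
H=\bar{W}(\theta,I,z)+P(\theta,k\cdot\theta+\varphi,I,z).
\]
It is real analytic and uniformly bounded on $\T_{\sigma}^{d}\times\U_{2\rho}$
for $\sigma=\rho\nu^{-2}$, because $|k|\leq\nu^{2}$. For this Hamiltonian,
\[
K-se=\mathcal{O}(\mu),\qquad\nabla^{2}H(\theta,K)-Q=\mathcal{O}(\mu),\qquad
E(K)=\mathcal{O}(\nu^{-N}).
\]
Since $N>2a+10$, Proposition \ref{Per} applies for large $\nu$. It gives a
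solution $K_{\ast}=s_{\ast}e+\mathcal{O}(\mu)$ of (\ref{E}).

The vector $k$ has integer components, so the corresponding $x$ is an analytic
function on $\T^{d}$ evaluated at $\theta=\omega t$. Along this solution,
$\psi_{1}=\nu t+s_{\ast}+\mathcal{O}(\mu)$, $\chi=\chi^{\ast}+\mathcal{O}(\mu)$
and $J=\mathcal{O}(\mu)$. Therefore
$y_{j}=a_{j}X(q_{j}\nu t+\phi_{j})+\mathcal{O}(\mu)$, which is (\ref{Est}).
\end{proof}

\subsection{One oscillator with small forcing}

Near the origin, the free oscillator in (\ref{One}) has analytic action-angle
variables $(\psi,\mathcal{I})$, in which its energy is
\[
H_{0}(\mathcal{I})=\lambda\mathcal{I}+\tfrac{1}{2}\beta_{0}\mathcal{I}^{2}
+\mathcal{O}(\mathcal{I}^{3}),\qquad
\beta_{0}=\frac{9\lambda^{2}\alpha_{3}-10\alpha_{2}^{2}}{12\lambda^{4}}.
\]

\begin{theorem}
\label{Thm2}Assume $d\geq2$, (\ref{Dio}) and $\beta_{0}\neq0$. There are
$\varepsilon_{0},C>0$ such that, for every $0<|\varepsilon|<\varepsilon_{0}$,
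equation (\ref{One}) has infinitely many response solutions with
$\sup_{t}|x(t)|\leq C|\varepsilon|^{1/3}$.
\end{theorem}

\begin{proof}
We first construct an invariant torus with one additional frequency. Then we
show that response solutions accumulate on it.

\emph{Scaling.} Let $r=C_{1}|\varepsilon|^{1/3}$, where $C_{1}$ is a large
constant. Put $\mathcal{I}=r^{2}(1+I)$ with $|I|<1/2$, so that
$x=\mathcal{O}(r)$. Use $\beta_{0}r^{2}t$ as the new time. The Hamiltonian
becomes
\[
\tilde{\nu}I+\tfrac{1}{2}I^{2}+P(\theta,\psi,I),\qquad|P|\leq C(r^{2}+C_{1}^{-3}),
\]
on a fixed complex domain, for some constant $\tilde{\nu}$. The frequency
vector of the forcing is now $\tilde{\omega}=\omega/(\beta_{0}r^{2})$. It still
satisfies (\ref{Dio}) for small $r$.

Let $\tau'=\max(\tau,d+2)$. The set of $\nu_{\ast}\in\R$ that violate one of
the inequalities
\[
|k\cdot\tilde{\omega}+l\nu_{\ast}|\geq\gamma'(|k|+|l|)^{-\tau'},\qquad
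k\in\Z^{d},\quad l\in\Z\setminus\{0\},
\]
has measure at most $C\gamma'$, with $C$ independent of $\tilde{\omega}$. Thus,
for a fixed small $\gamma'\leq\gamma$, there is $\nu_{\ast}$ within $1/4$ of
$\tilde{\nu}$ such that $(\tilde{\omega},\nu_{\ast})$ is Diophantine with
constants $\gamma',\tau'$. After a translation of $I$, we may assume
$\tilde{\nu}=\nu_{\ast}$.

\emph{A torus with $d+1$ frequencies.} Let $(\theta,\vartheta)$ rotate with
frequency $(\tilde{\omega},\nu_{\ast})$, and put $\psi=\vartheta+\varphi$. The
Hamiltonian is
\[
H=\tfrac{1}{2}I^{2}+P(\theta,\vartheta+\varphi,I).
\]
Apply Proposition \ref{Per} on $\T^{d+1}$, with $K=se$, $\beta=1$ and a small
fixed $\sigma=\rho$. For large $C_{1}$ and small $r$, it gives a solution
$K^{0}$. The transformation
\begin{equation}
K(\theta,\vartheta)\mapsto K(\theta,\vartheta+s)+se \label{Sym}
\end{equation}
preserves the equation and the action, so we may take $s_{\ast}=0$. Then
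$\|K^{0}\|_{\rho/2}$ is as small as we wish. We fix $C_{1}$, and then
$\varepsilon_{0}$, so that $P$ and $K^{0}$ meet, with room to spare, the
closeness conditions in the uses of Propositions \ref{Lin} and \ref{Per} below.
These conditions do not depend on $\varepsilon$. From now on $\varepsilon$ is
fixed, and constants may depend on it.

\emph{Nearby frequencies.} If $\vartheta$ has frequency $\nu_{\ast}+\zeta$, the
invariance equation is
\[
E_{\zeta}(K):=E(K)+\zeta\J(e+\partial_{\vartheta}K)=0.
\]
The invariance of the action under (\ref{Sym}) and the skew-symmetry of $\J$
give, for every $K$,
\begin{equation}
\av{(e+\partial_{\vartheta}K)\cdot E_{\zeta}(K)}=0, \label{Noe}
\end{equation}
where the average is over $\T^{d+1}$. The vector
$w=e+\partial_{\vartheta}K^{0}$ satisfies $Lw=0$. Hence $L=M$ at $K^{0}$, by
(\ref{LM}).

Suppose that $K^{\zeta}=K^{0}+\zeta v_{1}+\dots+\zeta^{j-1}v_{j-1}$ satisfies
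$E_{\zeta}(K^{\zeta})=\zeta^{j}\varrho+\mathcal{O}(\zeta^{j+1})$, as is the
case for $j=1$. Then $\av{w\cdot\varrho}=0$ by (\ref{Noe}), and Proposition
\ref{Lin}(i) solves $Lv_{j}=-\varrho$ on a slightly smaller strip. By
induction, for every $N$ there is a real analytic
$K^{\zeta}=K^{0}+\mathcal{O}(\zeta)$ with
\[
\|E_{\zeta}(K^{\zeta})\|_{\rho/8}\leq C_{N}|\zeta|^{N}.
\]
Fix $N>a(\tau+1)$, where $a$ is the exponent of Proposition \ref{Per} for
$(d,\tau)$.

\emph{Resonant frequencies.} Since $d\geq2$, Dirichlet's theorem gives, for
every large integer $T$, a vector $k'\neq0$ with $|k'|\leq CT$ and
$|k'\cdot\tilde{\omega}|\leq C/T$. By (\ref{Dio}),
$|k'\cdot\tilde{\omega}|\geq T^{-\tau}/C$. Hence an integer multiple $k$ of
$k'$ satisfies
\[
|\zeta|\leq C/T,\qquad|k|\leq CT^{\tau+1},\qquad\text{where }
\zeta=k\cdot\tilde{\omega}-\nu_{\ast}.
\]
In the variable $\varphi=\psi-k\cdot\theta$, the Hamiltonian is
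$-\zeta I+I^{2}/2+P(\theta,k\cdot\theta+\varphi,I)$. For it, the family
\[
K(\theta,s)=se+K^{\zeta}(\theta,k\cdot\theta+s)
\]
has error $E_{\zeta}(K^{\zeta})(\theta,k\cdot\theta+s)=\mathcal{O}(T^{-N})$.
For large $T$, Proposition \ref{Per} applies on $\T^{d}$, with $\rho/16$ in
place of $\rho$ and $\sigma=\rho/(16+16|k|)$. It gives a response solution with
$|x|\leq Cr$, along which $\psi$ has mean frequency $k\cdot\tilde{\omega}$.
These frequencies tend to $\nu_{\ast}$ as $T\rightarrow\infty$ and never equal
it. So infinitely many of the solutions are distinct.
\end{proof}

\begin{remark}
\label{Sharp}The exponent $1/3$ is optimal. Consider
$\ddot{x}+\lambda^{2}x+bx^{3}=\varepsilon f(\omega t)$ with $b\neq0$,
$\lambda=k\cdot\omega$ and $f_{k}=\av{f\exp(-\mathrm{i}k\cdot\theta)}\neq0$. If
$u(\omega t)$ is a response solution, the $k$-th Fourier coefficient of the
equation is $b\av{u^{3}\exp(-\mathrm{i}k\cdot\theta)}=\varepsilon f_{k}$. Thus
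$\sup|u|\geq|\varepsilon f_{k}/b|^{1/3}$.
\end{remark}

\section{Description of the solutions}

Assume that the graph is connected. Since $\chi^{\ast}\in\{0,\pi\}^{n-1}$ and
$X(\psi+\pi)=-X(\psi)$, the solutions of Theorem \ref{Thm1} have the form
\[
x_{j}(t)=\pm a_{j}\nu^{1/m}X\big(q_{j}(\nu t+s_{\ast})\big)+\mathcal{O}(1).
\]
At leading order, each oscillator vibrates $q$ times faster than its parent in
the tree. Since $q$ is odd, all the oscillators come to rest when the root
does, and all pass through zero when the root does. The signs are determined by
the coupling alone. The forcing enters through the bounded remainder and the
common phase $s_{\ast}$.

For large $\nu_{0}$, different vectors $k$ give different solutions. Indeed, if
$\nu<\nu'$, the leading term of $x_{1}$ for $\nu$ has a harmonic of frequency
$\nu$ and size comparable to $\nu^{1/m}$. The leading term for $\nu'$ has no
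such harmonic, so one function cannot satisfy (\ref{Est}) for both.

\section{Applications}

\subsection{Klein--Gordon chains}

Theorem \ref{Thm1} applies to
\[
\ddot{x}_{j}+\alpha x_{j}+x_{j}^{3}=c\,(x_{j+1}-2x_{j}+x_{j-1})+f_{j}(\omega t)
\]
for all real $\alpha$ and $c$, with periodic, fixed or free ends. This includes
the double well, $\alpha<0$, and the case in which linear frequencies of the
chain are multiple or equal to some $k\cdot\omega$. The same holds for finite
lattices in any dimension. Unequal masses $m_{j}$ are reduced to (\ref{Net}) by
using $\sqrt{m_{j}}\,x_{j}$ as coordinates.

\subsection{The Duffing equation and the pendulum}

For $g(x)=\lambda^{2}x+bx^{3}$ we have $\beta_{0}=3b/(4\lambda^{2})$. Thus
Theorem \ref{Thm2} covers hard and soft springs for every $\lambda>0$. For the
pendulum, $g(x)=\lambda^{2}\sin x$ and $\beta_{0}=-1/8$. A pendulum of any
length under a small analytic torque $\varepsilon f(\omega t)$ therefore has
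response solutions within $\mathcal{O}(|\varepsilon|^{1/3})$ of its lower
equilibrium.

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{Lock}]
Write $X(\psi)=\sum_{l}X_{l}\exp(\mathrm{i}l\psi)$. The coefficients are real,
$X_{-l}=X_{l}$, and they vanish for even $l$. Moreover $X_{1}>0$, because
$X(\psi)$ has the sign of $\cos\psi$.

The function $X$ is analytic but not entire. Indeed, $Z(t)=X(\mathrm{i}t)$
solves $Z''=Z^{2m+1}$ with $Z(0)>0$ and $Z'(0)=0$, so it blows up in finite
time. Hence $\limsup_{l\rightarrow\infty}|X_{l}|^{1/l}=\exp(-b)$ for some
$0<b<\infty$. It follows that
\begin{equation}
|X_{l}|\leq C\exp(-5b|l|/6)\quad\text{for all }l,\qquad|X_{q}|\geq\exp(-2bq)
\label{Dec}
\end{equation}
for infinitely many odd $q>0$. We let $q\rightarrow\infty$ along these values.

The terms of $G$ with $i=j$ have constant averages. Any other nonzero term
corresponds to an edge that joins a vertex $j$ to an ancestor $i$, at some
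distance $h\geq1$ in the tree. Then $q_{j}=q^{h}q_{i}$, and this edge
contributes to $\bar{G}$ the function
\begin{equation}
2A_{ij}a_{i}a_{j}\sum_{l=1,3,5,\dots}X_{l}X_{lq^{h}}\cos l(\psi_{j}-q^{h}\psi_{i}).
\label{Edge}
\end{equation}
The angle $\psi_{j}-q^{h}\psi_{i}$ is an integer combination of the components
of $\chi$, with coefficients at most $q^{n}$. It equals $\chi_{j}$ when $h=1$.
The amplitudes $a_{j}$ are bounded below by a positive constant and above by a
fixed power of $q$.

By (\ref{Dec}), the terms of (\ref{Edge}) with $l\geq3$ or $h\geq2$ have total
$C^{2}$-norm at most $Cq^{C}\exp(-5bq/2)=o(|X_{q}|)$. Therefore, in the
$C^{2}$-norm,
\[
\bar{G}(\chi)=\text{const}+2X_{1}X_{q}\sum_{j\neq1}A_{j\hat{\jmath}}\,a_{j}
a_{\hat{\jmath}}\cos\chi_{j}+o(|X_{q}|).
\]
Choose $\chi_{j}^{\ast}\in\{0,\pi\}$ with
$X_{q}A_{j\hat{\jmath}}\cos\chi_{j}^{\ast}>0$. Every cosine in (\ref{Edge}) has
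zero gradient at $\chi^{\ast}$, so this is a critical point. The Hessian there
is a diagonal matrix with entries at most $-|X_{q}|/C$, plus $o(|X_{q}|)$. It
is negative definite for large $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Ave}]
Suppose that the Hamiltonian is $\nu I+\bar{W}+P$, with $\bar{W}$ bounded and
independent of $\vartheta$, and $P=\mathcal{O}(\nu^{-j})$. This holds for $j=0$
with $\bar{W}=0$ and $P=W$. Let $\bar{P}$ be the average of $P$ in $\vartheta$.
Let $\Phi$ be the solution of
\[
\nu\,\partial_{\vartheta}\Phi=P-\bar{P}
\]
with zero average in $\vartheta$. Then $\Phi=\mathcal{O}(\nu^{-j-1})$.

For each $\theta$, use the time-one map of the Hamiltonian $\Phi$ as a change
of variables. On a slightly smaller domain, Cauchy's estimates show that
$\nu I$ becomes $\nu I-(P-\bar{P})+\mathcal{O}(\nu^{-2j-1})$, and that
$\bar{W}+P$ changes by $\mathcal{O}(\nu^{-j-1})$. The dependence of the map on
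$\theta=\omega t$ adds a term of the size of $D\Phi$, which is also
$\mathcal{O}(\nu^{-j-1})$. The new Hamiltonian is
\[
\nu I+(\bar{W}+\bar{P})+\mathcal{O}(\nu^{-j-1}).
\]
After $N$ steps, each of which reduces the two widths by $\sigma_{0}/(2N)$ and
$\rho/N$, we obtain the result.
\end{proof}

\end{document}
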